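# Efficient and Minimax Estimation of Partially Linear Models on Arbitrary Planar Domains

Claude

*Autonomous unpublished manuscript*

*Abstract:* We determine how the shape of a planar domain limits estimation in a spatial partially linear model. The domain is any bounded connected open set with $k$ holes, the $n$ sites are arbitrary, and the spatial functions have bounded derivatives of order $m$ inside the domain. Let $N(\lambda)$ be the least number of cells into which the sites can be divided so that, on each cell, every such function is within squared error $\lambda$ of a polynomial. We prove that the minimax risk for the surface has order $\sigma^2N(\sigma^2)/n$, up to an additive term $\sigma^2k/n$, with constants that depend on $m$ alone. If $k=o(n)$, the regression coefficients can be estimated efficiently if and only if $N(n^{-1/2})=o(n)$. For domains of bounded sinuosity, both results reduce to counting sites in geodesic balls. We deduce sharp limits on the length of the boundary, and give fixed domains on which the classical rate is unattainable.

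*Key words and phrases:* Conformal mapping, Irregular domain, Minimax risk, Piecewise polynomials, Semiparametric efficiency.

## 1. Introduction

Measurements taken in an estuary or along a river system do not respect Euclidean distance. Two sites on opposite sides of a peninsula are close on the map, and a smoother that pools them is biased. This effect is called leakage. We study its consequences for the partially linear model

$$
Y_i=\mathbf Z_i^{T}\boldsymbol\beta+g(X_i)+\epsilon_i,\qquad i=1,\dots,n, \tag{1.1}
$$

where the sites $X_i$ lie in a known domain $\Omega\subset\mathbb R^2$, $\boldsymbol\beta\in\mathbb R^p$, and $g$ is smooth inside $\Omega$ only.

Many smoothers have been designed to respect the boundary. They include finite element splines (Ramsay, 2002; Sangalli, Ramsay and Ramsay, 2013), geodesic thin plate splines (Wang and Ranalli, 2007), soap films (Wood, Bravington and Hedley, 2008) and smoothing after a conformal map (Eilers, 2006). The theory is most developed for splines on triangulations. Lai and Wang (2013) and Huang and Su (2021) obtained convergence rates, and Pyeon, Lim and Jeong (2026) obtained adaptive rates and oracle inequalities over shape-regular triangulations. For model (1.1), Wang, Wang, Lai and Gao (2020) proved that the spline estimator of $\boldsymbol\beta$ is asymptotically normal. Their paper is our starting point. It requires a quasi-uniform triangulation with $O(n^{1/3})$ triangles, each containing enough well-spread sites.

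These results concern a fixed polygon, whose shape is absorbed in the constants. A smooth function on such a polygon extends to the whole plane, so the limiting rate is the same as on a square, and smoothers that ignore the boundary also attain it. Three questions are therefore left open. How much accuracy does a complex domain cost? Do piecewise polynomials remain optimal when the boundary has structure at or below the smoothing scale? When is efficient inference for $\boldsymbol\beta$ possible?

We answer these questions with no regularity condition on the boundary and no condition on the sites. The answers depend on one quantity, the number $N(\lambda)$ of polynomial pieces needed at tolerance $\lambda$. Theorem 1 gives a necessary and sufficient condition for efficient estimation of $\boldsymbol\beta$. Theorem 2 gives the minimax risk for $g$ at every sample size. In particular, on every simply connected domain, no estimator improves on the best piecewise polynomial fit by more than a factor that depends only on the smoothness. Theorem 3 evaluates the risk through geodesic distances when the channels of the domain do not wind too much.

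Several related lines of work should be mentioned. Smoothness thresholds for root-$n$ estimation on intervals and cubes appear in Wang, Brown and Cai (2011) and Robins et al. (2009). Design-dependent local bandwidths on an interval are used by Gaïffas (2009) and Schmidt-Hieber and Zamolodtchikov (2024). Bertin and Klutchnikoff (2026) study pointwise density estimation at cusps and other boundary singularities. Widths of Sobolev classes have been estimated on John and Hölder domains; see Vasil'eva (2025) and the references there. Local entropy characterizes the minimax risk over any bounded convex set (Neykov, 2023), but it does not show how the geometry enters, and linear estimators can be far from minimax over such sets (Donoho and Johnstone, 1994). We know of no earlier two-sided risk bound that is uniform over planar domains.

The difficulty is the lower bound. The usual argument places smooth bumps on disjoint balls, but for $m\ge2$ a geodesic ball of radius $r$ need not carry a bump of height $r^m$. Related obstacles arise in the extension theory of Zobin (1999) and Shvartsman and Zobin (2016). We show that, modulo polynomials, a smooth function can always be cut off across an annulus in *conformal* coordinates, at a cost independent of the domain. We then pack such annuli, in the spirit of Korevaar (1993) and Grigor'yan, Netrusov and Yau (2004).

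Section 2 defines $N(\lambda)$ and the estimators. Section 3 states the results, Section 4 gives examples, and Section 5 concludes. The proofs are in the appendices.

## 2. Partitions and Piecewise Polynomial Estimators

Throughout, $m\ge1$ is an integer, and $c,C$ are positive constants that depend only on $m$.

### 2.1. Domains and smooth functions

A domain is a bounded connected open set $\Omega\subset\mathbb R^2$. Its holes are the bounded components of its complement, and $k$ is their number. For $f\in C^{m-1}(\Omega)$ with locally Lipschitz derivatives of order $m-1$, put

$$
|f|_m=\max_{|\alpha|=m}\|D^\alpha f\|_{L^\infty(\Omega)},\qquad W=\{f:|f|_m\le L\}.
$$

This is the seminorm used by Wang et al. (2020). Let $\mathcal P$ be the space of polynomials of degree less than $m$, with dimension $D=m(m+1)/2$. Let $T_yf\in\mathcal P$ be the Taylor polynomial of $f$ at $y$.

The geodesic distance $\rho(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ in $\Omega$. The distance $\delta(x,y)$ is the infimum of their diameters. We call $\kappa=\sup_{x\ne y}\rho(x,y)/\delta(x,y)$ the *sinuosity* of $\Omega$. It stays bounded for horseshoes and combs, however narrow the gaps are, and it is large for tight spirals.

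For $|\alpha|<m$, the gradient of $z\mapsto D^\alpha(T_zf)(x)$ is bounded by $C|f|_m|x-z|^{m-1-|\alpha|}$. Integration along a path gives

$$
|D^\alpha(f-T_yf)(x)|\le C|f|_m\,\rho(x,y)\,\min\{\rho(x,y),\operatorname{diam}\Omega\}^{m-1-|\alpha|}. \tag{2.1}
$$

### 2.2. Partitions of the sites

Unless stated otherwise, the sites are deterministic, and repetitions are allowed. For $I\subset\{1,\dots,n\}$, define

$$
e(I)=\sup_{f\in W}\ \min_{P\in\mathcal P}\ \sum_{i\in I}\{f(X_i)-P(X_i)\}^2 .
$$

For $\lambda>0$, let

$$
N(\lambda)=\text{the least number of cells in a partition of }\{1,\dots,n\}\text{ with }e(I)\le\lambda\text{ for every cell }I.
$$

This number is determined by the domain, the sites, $m$ and $\lambda/L^2$. Partitions that equalize local approximation errors go back to Birman and Solomyak (1967).

### 2.3. Least squares estimators

Given a partition, let $\boldsymbol\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the vectors that agree with a member of $\mathcal P$ on each cell, and let $\mathbf M=\mathbf I-\boldsymbol\Pi$. The estimators are

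$$
\widehat{\boldsymbol\beta}=(\mathbf Z^T\mathbf M\mathbf Z)^{-1}\mathbf Z^T\mathbf M\mathbf Y,\qquad \widehat{\mathbf g}=\boldsymbol\Pi(\mathbf Y-\mathbf Z\widehat{\boldsymbol\beta}). \tag{2.2}
$$

The sites in a cell need not determine a polynomial uniquely. Write $\mathbf f$ for the vector of values of $f$ at the sites. A partition attaining $N(\lambda)$ satisfies

$$
\operatorname{tr}\boldsymbol\Pi\le DN(\lambda),\qquad \sup_{f\in W}\|\mathbf M\mathbf f\|^2\le\lambda N(\lambda). \tag{2.3}
$$

### 2.4. Knot selection

Let $\nu$ be a nonzero finite measure on $\Omega$, and let $B_\varrho(x,r)$ be the closed ball for $\varrho\in\{\rho,\delta\}$. With $\sigma^2$ the error variance, define

$$
r_\varrho(x)=\min\{r>0:\ L^2r^{2m}\,\nu(B_\varrho(x,r))\ge\sigma^2\},\qquad
\Phi_\varrho(\nu)=\int\min\{L^2r_\varrho^{2m},\sigma^2\}\,d\nu .
$$

Since $B_\delta(x,r)\subset B_\rho(x,\kappa r)$, we have $\Phi_\rho\le\kappa^{2m}\Phi_\delta$.

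The following rule uses only the geodesic distances between sites. Take $\nu$ to be the counting measure of the sites, and visit them in increasing order of $r_\rho(X_i)$. Make $X_i$ a knot if no earlier knot lies within geodesic distance $8r_\rho(X_i)$. Assign each site to its nearest knot. Break all ties by coordinates. We call the result the *geodesic partition*. The rule is adapted from the facility location algorithm of Mettu and Plaxton (2003).

## 3. Main Results

For the first theorem, the domain and the sites may change with $n$. The constants $m,L,p$ and the error laws are fixed. We use the following assumptions.

- (A1) $\mathbf Z_i=\mathbf h(X_i)+\mathbf V_i$, where the $\mathbf V_i$ are i.i.d. with mean zero and positive definite covariance $\boldsymbol\Sigma$. The $\epsilon_i$ are i.i.d. with mean zero and variance $\sigma^2>0$, and are independent of the $\mathbf V_i$.
- (A2) The functions $g,h_1,\dots,h_p$ belong to $W$.
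- (C1) The number of holes satisfies $k=o(n)$.

Condition (C1) is the only geometric restriction. An estimator $\widetilde{\boldsymbol\beta}$ is called *efficient* if

$$
\sqrt n(\widetilde{\boldsymbol\beta}-\boldsymbol\beta_n)\to \mathcal N(\mathbf 0,\sigma^2\boldsymbol\Sigma^{-1})
$$

in distribution, for every bounded sequence of true coefficients $\boldsymbol\beta_n$ and all sequences of functions satisfying (A2). The limiting variance is the semiparametric bound under normal errors, and it is the variance obtained by Wang et al. (2020).

**Theorem 1.** *Assume (A1) and (A2).*

*(a) If $N(n^{-1/2})=o(n)$, then the estimator (2.2), based on a partition attaining $N(n^{-1/2})$, is efficient. Moreover, $\|\mathbf M(\mathbf Y-\mathbf Z\widehat{\boldsymbol\beta})\|^2/n$ and $\mathbf Z^T\mathbf M\mathbf Z/n$ are consistent for $\sigma^2$ and $\boldsymbol\Sigma$.*

*(b) Assume also (C1), and let $\epsilon_i$ and $\mathbf V_i$ be normal. If $N(n^{-1/2})/n$ does not tend to zero, then no efficient estimator exists, even when $\sigma^2$ and $\boldsymbol\Sigma$ are known.*

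We turn to the surface. Let the errors be $\mathcal N(0,\sigma^2)$, take $\boldsymbol\beta=\mathbf 0$ as known, and define

$$
R_n=\inf_{\widetilde g}\ \sup_{g\in W}\ \frac1n\sum_{i=1}^nE\{\widetilde g(X_i)-g(X_i)\}^2 .
$$

**Theorem 2.** *For every domain with $k<\infty$ holes, all sites, and all $n,L,\sigma$,*

$$
\frac{\sigma^2}{n}\max\{1,\ cN(\sigma^2)-k\}\ \le\ R_n\ \le\ (D+1)\frac{\sigma^2}{n}N(\sigma^2).
$$

*The upper bound holds for least squares on a partition attaining $N(\sigma^2)$.*

When $\boldsymbol\beta$ is unknown, the lower bound still holds for the mean $\mathbf Z\boldsymbol\beta+\mathbf g$, and the risk bound for its least squares fit increases by $p\sigma^2/n$. Together, the two theorems say that $\boldsymbol\beta$ can be estimated efficiently exactly when, at noise variance $n^{-1/2}$, smoothing would improve on the raw data by a factor tending to infinity.

The next theorem makes the risk explicit and also covers prediction. When the sites are drawn independently from a distribution $\mu$ on $\Omega$, let $R_n(\mu)$ be the minimax risk under the loss $\int(\widetilde g-g)^2d\mu$, over $g\in W$ with $\|g\|_\infty\le\sigma$.

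**Theorem 3.** *Let $\Omega$ be any domain, with any number of holes.*

*(a) If $\nu$ is the counting measure of the sites, then $c\,\Phi_\delta(\nu)\le nR_n\le C\,\Phi_\rho(\nu)$. The upper bound holds for least squares on the geodesic partition.*

*(b) For every $\mu$, we have $c\,\Phi_\delta(n\mu)\le nR_n(\mu)\le C\,\Phi_\rho(n\mu)$. The upper bound holds for an estimator that does not use $\mu$.*

*In both cases the two bounds differ by a factor of at most $C\kappa^{2m}$.*

**Corollary 1.** *Assume (A1), (A2) and (C1), with normal $\epsilon_i$ and $\mathbf V_i$, and suppose that $\kappa$ stays bounded. An efficient estimator exists if and only if, for every $\varepsilon>0$ and every integer $J$, all but $o(n)$ sites have at least $J$ sites within geodesic distance $\varepsilon n^{-1/(4m)}$.*

**Corollary 2.** *Let $\Omega$ be bounded by $k+1$ disjoint simple polygons, with area $|\Omega|$ and total boundary length $\ell$. For all sites and all $\mu$, both $R_n$ and $R_n(\mu)$ are at most*

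$$
C\left\{L^{\frac2{m+1}}\Big(\frac{\sigma^2|\Omega|}{n}\Big)^{\frac m{m+1}}+L^{\frac2{2m+1}}\Big(\frac{\sigma^2\ell}{n}\Big)^{\frac{2m}{2m+1}}+\frac{\sigma^2(k+1)}n\right\}. \tag{3.1}
$$

*If $|\Omega|=O(1)$, $k=o(n)$ and $\ell=o(n^{1-1/(4m)})$, then under (A1) and (A2) an efficient estimator exists for every choice of sites.*

## 4. Examples

In this section $L=\sigma=1$.

**Example 1 (a long shoreline).** Attach to the top of a unit square $J$ equally spaced teeth of width $1/(2J)$ and length $t$. This comb has $\kappa\le3$ and $\ell\asymp1+Jt$.

First let $t=1$, $J\le n$, and let $\mu$ be uniform. For $x$ in the upper half of a tooth and $r<1/2$, we have $\mu(B_\delta(x,r))\le Cr\min(r,1/J)$. Theorem 3 and (3.1) give

$$
R_n(\mu)\asymp n^{-m/(m+1)}+(\ell/n)^{2m/(2m+1)} .
$$

The classical rate thus holds exactly when $\ell=O(n^{1/(2m+2)})$.

Next let $J=n$ and $t=n^{-1/(4m)}$, with one site at the center of each tooth. Then $\ell\asymp n^{1-1/(4m)}$, and Corollary 1 shows that no efficient estimator exists, although neighboring sites are only $1/n$ apart on the map. The condition on $\ell$ in Corollary 2 is therefore sharp. For $m=2$, the surface becomes harder to estimate at $\ell\asymp n^{1/6}$, while efficiency for $\boldsymbol\beta$ is guaranteed for all $\ell=o(n^{7/8})$.

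**Example 2 (a fixed domain with a slower rate).** Attach infinitely many teeth, the $j$th of length $j^{-a}$ and width proportional to $j^{-b}$. Suppose that $a>0$, $b>1$ and $\gamma=b+(2m+1)a<m+1$. Let $\mu$ be uniform, and put $r_0=n^{-1/(2m+2)}$ and $r_j=\min\{(j^b/n)^{1/(2m+1)},j^{-a}\}$. On the square, $r_\rho\asymp r_0$. On the $j$th tooth, $r_\rho\lesssim\max(r_0,r_j)$, and $r_\rho\gtrsim r_j$ on its upper half. Hence

$$
R_n(\mu)\asymp r_0^{2m}+\sum_{j\ge1}j^{-a-b}r_j^{2m}\asymp n^{-(1-1/\gamma)},
$$

with constants that also depend on $a$ and $b$. Every exponent in $(0,m/(m+1))$ occurs on some fixed simply connected domain.

**Example 3 (a winding channel).** Let $m\ge2$. Fold a thin channel of geodesic diameter at most 2 into a disc of diameter $d$, and space the sites equally along a stretch of geodesic length 1. Then $\Phi_\rho/n\asymp n^{-2m/(2m+1)}$. However, (2.1) gives $e(\{1,\dots,n\})\le Cnd^{2m-2}$, so $N(1)=1$ and $R_n\asymp1/n$ when $d$ is small. The geodesic formula can thus fail without a bound on the sinuosity, while Theorems 1 and 2 still apply.

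## 5. Concluding Remarks

The effect of the domain on model (1.1) is described by the function $N(\lambda)$. Its value at $\sigma^2$ gives the minimax risk for the surface, and its value at $n^{-1/2}$ decides whether the coefficients can be estimated efficiently. Piecewise polynomials attain both limits, provided that the cells are allowed to follow the domain and the design.

Some questions remain. We give no fast algorithm for a partition attaining $N(\lambda)$ when the sinuosity is unbounded, and in that case our matching bounds concern the loss at the sites only. We have not shown that the term $k$ in Theorem 2 is needed. We also do not claim that a spline with a spatially constant roughness penalty attains these bounds.

## Appendices

## A. Technical Lemmas

We identify $\mathbb R^2$ with $\mathbb C$ and write $\mathbb H$ for the upper half-plane. Let $d(x)$ be the distance from $x$ to the boundary of the domain under discussion. We use three classical facts (Pommerenke, 1992).

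- The family $\mathcal F$ of univalent maps on $\mathbb H$ with $\varphi(i)=0$ and $|\varphi'(i)|=1$ is compact under locally uniform convergence. On a fixed compact set, their derivatives are therefore uniformly bounded, $|\varphi'|$ is bounded below, and points a fixed distance apart have uniformly separated images.
- Koebe's estimate gives $d(\varphi(z))\le2\operatorname{Im}z\,|\varphi'(z)|$.
- The modulus of a curve family is conformally invariant. It is at most $2\pi/\log(b/a)$ for curves that cross a round annulus with radii $a<b$.

**Lemma A.1.** *There are absolute constants $\eta,y_0>0$ such that every $\varphi\in\mathcal F$ has the following properties.*

*(i) If $U\subset\varphi(\mathbb H)$ is path connected, has diameter at most $8\eta$, and contains $\varphi(a)$ with $|a|\le2$, then $|z-a|<1/4$ on $\varphi^{-1}(U)$.*

*(ii) There are points $a_+,a_-$ with $\pm\operatorname{Re}a_\pm\in(1,3/2)$, $\operatorname{Im}a_\pm\in[y_0,1/2)$ and $d(\varphi(a_\pm))<\eta$.*

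*Proof.* (i) Otherwise $\varphi^{-1}(U)$ contains a path $\gamma$ in $\{|z-a|\le1/4\}$ whose projection on one coordinate axis has length at least $1/6$. If this is the vertical axis, then $\gamma$ has two points at least $1/12$ apart in the compact set $\{|z|\le3,\ \operatorname{Im}z\ge1/12\}$. This is impossible for small $\eta$.

If it is the horizontal axis, let $I_1,I_2$ be the outer thirds of an interval of length $1/6$ in the projection. The images of $I_1+3i$ and $I_2+3i$ are at least $2c$ apart. One of them, say the first, is therefore at distance at least $c$ from $\varphi(a)$. The vertical segments from $\gamma$ to $I_1+3i$ have modulus at least $|I_1|/3=1/54$. Their images cross an annulus with radii $8\eta$ and $c$. This is again impossible for small $\eta$.

(ii) Suppose that $\operatorname{Im}z\,|\varphi'(z)|\ge\eta/2$ throughout $(1,3/2)\times(0,1/2)$. Then $1/\varphi'$ tends to zero on the bottom edge, and vanishes identically by reflection, which is absurd. So some point of the rectangle satisfies $\operatorname{Im}z\,|\varphi'(z)|<\eta/2$. The same point works for all maps near $\varphi$. By compactness, finitely many points serve all of $\mathcal F$. Koebe's estimate gives $a_+$, and $a_-$ is found in the same way. $\square$

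Put $\Lambda=80$. For $A\subset\mathbb C$, we abbreviate $\varphi(A\cap\mathbb H)$ to $\varphi(A)$. The next lemma is the main analytic step. Cutoffs restricted to connected components are also used by Nandi, Rajala and Schultz (2019).

**Lemma A.2.** *Let $\varphi$ map $\mathbb H$ conformally onto a domain $G$, and let $w\in\mathbb H$ and $r>0$. For every $f$ on $G$ with $|f|_m<\infty$, there is $\tilde f$ with $|\tilde f|_m\le C|f|_m$ such that $f-\tilde f$ agrees with a member of $\mathcal P$ on $\varphi(\{|z-w|\le r\})$, and $\tilde f=0$ on $\varphi(\{|z-w|\ge\Lambda r\})$.*

*Proof.* Suppose first that $\operatorname{Im}w\ge8r$. Let $\chi$ be a standard cutoff that equals one for $|z-w|\le r$ and vanishes for $|z-w|\ge2r$, and put $s=r|\varphi'(w)|$. By Koebe's distortion theorem, the $j$th derivatives of $\chi\circ\varphi^{-1}$ are at most $Cs^{-j}$, and its support is within geodesic distance $Cs$ of $\varphi(w)$. By (2.1), $\tilde f=(\chi\circ\varphi^{-1})(f-T_{\varphi(w)}f)$ has the required properties.

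Now let $\operatorname{Im}w<8r$, and replace $z$ by $(z-\operatorname{Re}w)/(18r)$. The two sets in the statement are then contained in
$$G_{\rm in}=\varphi(\{|z|\le1/2\}),\qquad G_{\rm out}=\varphi(\{|z|\ge4\}).$$
After translating and dilating $G$ and rescaling $f$, we may assume that $\varphi\in\mathcal F$ and $|f|_m\le1$. Put $u=f-T_0f$.

*A separating curve.* Take $a_\pm$ from Lemma A.1. Let $\alpha$ be the path that rises from $a_+$ to height $3/2$, runs horizontally, and descends to $a_-$. Let $s_\pm\subset G$ be the straight half-open segment from $\varphi(a_\pm)$ to a nearest boundary point. Its length is less than $\eta$. Let $U_\pm$ be the component of $G\cap\{|x-\varphi(a_\pm)|<4\eta\}$ that contains $s_\pm$.

By Lemma A.1(i), $\varphi^{-1}(U_\pm)$ lies within $1/4$ of $a_\pm$. So $U_+$, $U_-$, $G_{\rm in}$ and $G_{\rm out}$ are disjoint. The set $\Gamma=s_-\cup\varphi(\alpha)\cup s_+$ is closed in $G$. Its preimage is a curve in $\{1/2<|z|<4\}$ that approaches the negative real axis at one end and the positive real axis at the other. Hence $\Gamma$ separates $G_{\rm in}$ from $G_{\rm out}$.

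*The two ends.* Every point of $s_\pm$ is within geodesic distance $C$ of $0$. By (2.1), the derivatives of $u$ of order less than $m$ are bounded by $C$ there. Since $s_\pm$ is a straight segment in $G$, (2.1) also gives
$$|D^\beta(u-T_yu)(x)|\le C|x-y|^{m-|\beta|},\qquad x,y\in s_\pm,\ |\beta|<m .$$
These are the hypotheses of Whitney's extension theorem (Stein, 1970, Chapter VI, Theorem 4). It gives a function $u_\pm$ on $\mathbb R^2$ whose derivatives up to order $m$ are bounded by $C$, and whose derivatives of order less than $m$ agree with those of $u$ on $s_\pm$.

Take a Euclidean cutoff that equals one within $2\eta$ of $\varphi(a_\pm)$ and vanishes beyond $3\eta$. Let $\chi_\pm$ equal this cutoff on $U_\pm$, and zero on the rest of $G$. The boundary of $U_\pm$ in $G$ lies on the circle of radius $4\eta$. So $\chi_\pm$ is smooth on $G$, with derivatives up to order $m$ bounded by $C$.

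*The middle.* The path $\alpha$ lies in the compact set $\{\operatorname{Im}z\ge y_0,\ 1\le|z|\le3\}$. Fix a smooth function that equals one near this set and has compact support in $\mathbb H\cap\{1/2<|z|<4\}$. Let $\chi_0$ be its composition with $\varphi^{-1}$. By compactness of $\mathcal F$ and (2.1), the derivatives up to order $m$ of both $\chi_0$ and $u$ are bounded by $C$ on the support of $\chi_0$.

*Cutting.* Define

$$
v=(1-\chi_0)(u-\chi_+u_+-\chi_-u_-).
$$

The bounds above give $|v|_m\le C$. Also $v=u$ on $G_{\rm in}$, and all derivatives of $v$ of order less than $m$ vanish on $\Gamma$. Let $G'$ be the component of $G\setminus\Gamma$ that contains $G_{\rm in}$, and put $\tilde f=v1_{G'}$. A locally Lipschitz function that vanishes on $G\cap\partial G'$ stays locally Lipschitz when multiplied by $1_{G'}$, and its gradient is multiplied by $1_{G'}$ almost everywhere. Applying this to each derivative of $v$ of order less than $m$ gives $|\tilde f|_m\le|v|_m$. Finally, $\tilde f=0$ on $G_{\rm out}$. $\square$

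An *annulus* is a set $A=\{a\le|z-w|\le b\}$ with $0\le a\le b$, so discs are included. Its enlargement is $\Lambda A=\{a/\Lambda\le|z-w|\le\Lambda b\}$. The count in Step 3 below follows the usual analysis of nested nets (Har-Peled and Mendel, 2006).

**Lemma A.3.** *Let $E\subset\mathbb C$ be finite. Suppose that certain subsets of $E$, including all singletons, are called light, and that subsets of light sets are light. Call an annulus $A$ heavy if its center is in $E$ and $A\cap E$ is not light. Let $K$ be the largest number of heavy annuli with pairwise disjoint enlargements. Then $E$ is a union of at most $C(K+1)$ light sets.*

*Proof.* We may assume that $E$ is not light.

*Step 1: centers.* For $x\in E$, let $r(x)>0$ be the radius of the smallest heavy disc about $x$. Visit $E$ in increasing order of $r(x)$. Keep $x$ if its enlarged disc misses those of the points already kept. The kept set $\mathcal C$ has at most $K$ points, and $\operatorname{dist}(x,\mathcal C)\le2\Lambda r(x)$ for every $x\in E$. Hence a subset of $E$ that contains $x$ and has diameter less than $\operatorname{dist}(x,\mathcal C)/(2\Lambda)$ is light.

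*Step 2: shells.* Choose maximal $2^j$-separated subsets $\mathcal C_j\subset\mathcal C$, $j\in\mathbb Z$, with $\mathcal C_{j+1}\subset\mathcal C_j$. Every point of $\mathcal C$ is at distance less than $2^j$ from $\mathcal C_j$. A *node* is a pair $(z,j)$ with $z\in\mathcal C_j$. Its *shell* is
$$\{x\in E:\ 2^j\le\operatorname{dist}(x,\mathcal C)<2^{j+1},\ |x-z|\le3\cdot2^j\}.$$
The shells cover $E\setminus\mathcal C$, and only finitely many are nonempty. By Step 1, each is a union of at most $C$ light sets.

*Step 3: crowded nodes.* Fix $M=2^t\ge21\Lambda^3$ with $t$ an integer. Call $(z,j)$ *crowded* if some $z'\in\mathcal C$ satisfies $2^j/M\le|z'-z|\le M2^j$. In that case the point of $\mathcal C_{j-t-1}$ nearest to $z'$ differs from $z$, and is at distance less than $2^{j+t+1}$ from it. One of these two points, say $y$, therefore lies in $\mathcal C_{j-t-1}\setminus\mathcal C_{j+t+1}$. Charge the node to $y$. A given $y$ is charged for at most $2t+2$ values of $j$. For each such $j$ it is charged at most $CM^2$ times, because $\mathcal C_j$ is $2^j$-separated. So there are at most $CK$ crowded nodes.

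*Step 4: runs.* For fixed $z$, a *run* is a maximal interval of $j$ on which $(z,j)$ is an uncrowded node. There are at most $CK$ runs in all. Put $A^*(z,j)=\{2^j/\Lambda\le|x-z|\le3\Lambda2^j\}$. We claim that these sets are disjoint for nodes in different runs.

Suppose that $x\in A^*(z,j)\cap A^*(z',j')$, where $j\le j'$. Since $(z,j)$ is uncrowded,
$$2^j/(2\Lambda)\le\operatorname{dist}(x,\mathcal C)\le3\Lambda2^j .$$
The same holds for $j'$, so $2^{j'-j}\le6\Lambda^2$. If $z\ne z'$, then $2^j\le|z-z'|\le21\Lambda^32^j$, which makes $(z,j)$ crowded. If $z=z'$, some node between the two is crowded. The point that makes it crowded must be farther than $M2^j$ from $z$ and nearer than $2^{j'}/M$. Thus $2^{j'-j}>M^2$. Both cases are impossible, which proves the claim.

*Step 5: blocks.* In each run, start at the first nonempty shell and increase $j$. Close a block as soon as the union of its shells is not light, and begin a new one. A block is the union of a light set and one shell. The remainder at the end of the run is light.

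A block with indices $j_1,\dots,j_2$ gives the heavy annulus $\{2^{j_1}\le|x-z|\le3\cdot2^{j_2}\}$. Its enlargement is the union of the corresponding sets $A^*(z,j)$. Fix $q$ with $2^q>3\Lambda^2$, and take every $q$th block of each run, starting with the first. The enlargements are then disjoint, so there are at most $qK$ blocks in all. The centers, crowded shells, blocks and remainders cover $E$ by at most $CK$ light sets. $\square$

**Lemma A.4.** *Let $G$ be a simply connected domain containing the sites $X_i$, $i\in I$. Let $N_G$ be the number $N(\lambda)$ computed for $G$ and these sites. There are $K\ge cN_G-1$ functions $f_1,\dots,f_K$ on $G$ such that $f_a=\sum_ja_jf_j$ satisfies*

$$
|f_a|_m\le CL\|a\|_\infty,\qquad \sum_{i\in I}f_a(X_i)^2\ge\lambda\|a\|^2,\qquad a\in\mathbb R^K. \tag{A.1}
$$

*Proof.* Let $\varphi:\mathbb H\to G$ be conformal. Apply Lemma A.3 to the points $\varphi^{-1}(X_i)$, calling a set light when its value of $e$, computed in $G$, is at most $\lambda$. We obtain $K\ge cN_G-1$ heavy annuli $A_j$ with disjoint enlargements.

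Fix one of them, $A_j=\{a\le|z-w|\le b\}$. Choose $f$ with $|f|_m\le L$ whose squared distance from $\mathcal P$, at the sites in $\varphi(A_j)$, exceeds $\lambda$. Apply Lemma A.2 to $f$ at radius $b$, and call the result $f'$. Apply it to $f'$ at radius $a/\Lambda$, and call the result $f''$, with $f''=0$ if $a=0$. Put $f_j=f'-f''$. Then $|f_j|_m\le CL$, and $f_j-f$ is a polynomial on $\varphi(A_j)$. On the image of each component of $\mathbb C\setminus\Lambda A_j$, the function $f_j$ is itself a polynomial.

The $m$th derivatives of the $f_j$ thus have disjoint supports, which gives the first inequality. For $l\ne j$, the connected set $A_j$ lies in one component of $\mathbb C\setminus\Lambda A_l$. So $f_a-a_jf_j$ is a polynomial on $\varphi(A_j)$, and the sites there contribute at least $\lambda a_j^2$. Summing over $j$ gives the second inequality. $\square$

To handle holes we cut along a minimum spanning tree. The separation below is a version of the diamond property of Gilbert and Pollak (1968).

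**Lemma A.5.** *A domain $\Omega$ with $k$ holes contains $k$ open segments $s=(p,q)$, with endpoints on $\partial\Omega$, such that $\Omega'=\Omega\setminus\bigcup s$ is a simply connected domain and $d(y)=\operatorname{dist}(y,\{p,q\})$ for $y\in s$. For $\varepsilon\le1/10$, the sets*
$$\Delta_s(\varepsilon)=\bigcup_{y\in s}\{x:|x-y|<\varepsilon d(y)\}$$
*are convex and pairwise disjoint.*

*Proof.* Take a minimum spanning tree on the $k+1$ components of $\mathbb R^2\setminus\Omega$, weighted by their distances. Represent each edge by a segment $s=(p,q)$ that realizes the distance. Deleting this edge splits $\mathbb R^2\setminus\Omega$ into two sides, and by minimality they are at distance $|s|$. A point of the open disc with diameter $s$ is closer than $|s|$ to both $p$ and $q$, so it belongs to neither side. This disc therefore lies in $\Omega$, which gives the formula for $d$. Since $d$ is concave on $s$, the set $\Delta_s(\varepsilon)$ is convex.

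Consider two edges $s=(p,q)$ and $s'=(p',q')$. Both endpoints of each lie on the same side of the other. We can therefore name the endpoints so that
$$|q-p'|\ge|s|,\qquad|q'-p|\ge|s'|,\qquad|q-q'|\ge\max(|s|,|s'|).$$
Let $e,e'$ be the unit directions of $q-p$ and $q'-p'$. Take $y\in s$ and $y'\in s'$, and put $t=\min\{d(y),d(y')\}$.

If $e\cdot e'\ge1/2$, then $|ae-be'|\le\max(a,b)$ for $a,b\ge0$. Hence $|q-q'|\le\max(|s|,|s'|)-t+|y-y'|$, and $|y-y'|\ge t$. If $e\cdot e'<1/2$, then $|ae+be'|\le a+b-t/4$ for $a,b\ge t$. Hence
$$|s|+|s'|\le|q-p'|+|q'-p|\le|s|+|s'|-t/2+2|y-y'| .$$
In both cases $|y-y'|\ge t/4$. Since $d$ is 1-Lipschitz, $|y-y'|\ge\max\{d(y),d(y')\}/5$. This proves disjointness.

Remove the segments one at a time. Each joins two different components of the current complement, so its removal does not disconnect the domain (Newman, 1951, Chapter V). The final complement is connected, so $\Omega'$ is simply connected. $\square$

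Let $\Theta=\{\mathbf f:f\in W\}$, a symmetric convex subset of $\mathbb R^n$. The lower bounds in Theorems 1 and 2 both follow from the next lemma.

**Lemma A.6.** *There are $C_0$ and $\tau\in(0,1]$, depending only on $m$, with the following property. If $N(\lambda)\ge C_0(k+1)$, then there is a subspace $H\subset\mathbb R^n$ of dimension $J\ge cN(\lambda)$ such that $\Theta$ has probability at least $4^{-J}$ under $\mathcal N(0,\tau^2\lambda\mathbf I_H)$.*

*Proof.* Let $\Delta_s^1\subset\Delta_s^2\subset\Delta_s^3$ be the sets of Lemma A.5 with $\varepsilon=1/40,1/20,1/10$. All these triples are similar to one another, and near $p$ and $q$ they are strictly nested sectors. So for $l=1,2$ there is a smooth function $\chi_s^l$ on $\Omega$ that equals one on $\Delta_s^l$ and is supported in $\Delta_s^{l+1}$, with $j$th derivatives at most $C\operatorname{dist}(x,\{p,q\})^{-j}$ for $j\le m$.

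Apply Lemma A.4 to $\Omega'$, with the sites outside $\bigcup_s\Delta_s^2$. This gives $K_0$ functions. Apply it also to each $\Delta_s^3$, with the sites in $\Delta_s^2$. This gives $K_1$ functions in total. Passing to a subdomain can only increase $e(I)$, so

$$
N(\lambda)\le C(K_0+K_1+k+1). \tag{A.2}
$$

We now turn each of the two families into functions on $\Omega$.

For the first family, the two halves of $\Delta_s^3\setminus s$ are convex subsets of $\Omega'$. From each half, the Taylor polynomials of $f_a$ have limits at $p$ and at $q$. Require all these limits to vanish. This imposes at most $4Dk$ linear conditions on $a$. By (2.1), the $j$th derivatives of $f_a$ on $\Delta_s^3\setminus s$ are then at most $CL\|a\|_\infty\operatorname{dist}(x,\{p,q\})^{m-j}$. Put $F_a=(1-\sum_s\chi_s^1)f_a$, with value zero on the segments.

For the second family, require the limiting Taylor polynomials at $p$ and $q$ to vanish in each $\Delta_s^3$. This imposes at most $2Dk$ conditions and gives the same derivative bounds. Multiply the function on $\Delta_s^3$ by $\chi_s^2$, extend it by zero, and sum over $s$ to obtain $F_a$.

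In both cases the values at the relevant sites are unchanged. By Leibniz's rule and (A.1),
$$|F_a|_m\le C_1L\|a\|_\infty\ \text{ on }\Omega,\qquad\|\mathbf F_a\|^2\ge\lambda\|a\|^2,$$
where $C_1\ge1$ depends only on $m$. Keep the larger family, of size $K$. If $C_0$ is large, (A.2) gives $K\ge\max\{cN(\lambda),8Dk\}$. The admissible vectors $a$ then form a space of dimension $J\ge K/2$.

Put $\tau=1/C_1$, and let $H$ be the space of vectors $\theta=\tau\mathbf F_a$. Each $a_j$ is a linear function of $\theta\in H$ with norm at most $(\tau^2\lambda)^{-1/2}$. Under the stated normal law, the $a_j$ are therefore centered and jointly normal, with variances at most one. The inequality of Šidák (1967) gives
$$\Pr(\|a\|_\infty\le1)\ge\prod_j\Pr(|a_j|\le1)\ge2^{-K}\ge4^{-J}.$$
On this event, $\theta\in\Theta$. $\square$

The last lemma compares $\Phi_\rho$ with a facility location cost. The argument is that of Mettu and Plaxton (2003) and Bădoiu et al. (2005). Define
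$$\Psi(\nu)=\inf_{S\subset\Omega\text{ finite}}\Big[\sigma^2|S|+\int\min\{\sigma^2,L^2\rho(x,S)^{2m}\}\,d\nu(x)\Big].$$

**Lemma A.7.** *We have $c\Psi(\nu)\le\Phi_\rho(\nu)\le C\Psi(\nu)$. If $\nu$ is the counting measure of the sites, the knots $S$ of the geodesic partition satisfy $\sigma^2|S|+L^2\sum_i\rho(X_i,S)^{2m}\le C\Phi_\rho(\nu)$.*

*Proof.* Rescale the response and the coordinates so that $\sigma=L=1$. Write $r=r_\rho$ and $t=\min(r,1)$. Both are 1-Lipschitz for $\rho$, and they are bounded away from zero.

Take a set that carries $\nu$, and process its points with $r\le1$ in increasing order of the class $\lfloor\log_2r\rfloor$. Within a class, add a point $x$ to $S$ as long as one exists with $\rho(x,S)>8r(x)$. The balls $B_\rho(s,r(s))$, $s\in S$, are disjoint and have mass at least one, so the process stops. At the end, $\rho(x,S)\le8r(x)$ for every processed point.

For $\nu$-almost every $y\in B_\rho(s,r(s))$, we have $r(y)\ge r(s)/2$. Otherwise $y$ belongs to an earlier class, and a knot would already have been within $r(s)+8r(y)<5r(s)$ of $s$. Consequently,
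$$|S|\le\sum_{s\in S}r(s)^{2m}\nu(B_\rho(s,r(s)))\le4^m\Phi_\rho .$$
This proves $\Psi\le C\Phi_\rho$. It also proves the last assertion, because $r\le1$ at every site and the rule of Section 2.4 is an instance of this process.

Conversely, fix $S$. The points with $\rho(x,S)\ge t(x)/4$ contribute at most $4^{2m}\int\min\{1,\rho(x,S)^{2m}\}d\nu$ to $\Phi_\rho$. If $\rho(x,s)<t(x)/4$ for some $s\in S$, then $t(x)\le4t(s)/3$ and $x\in B_\rho(s,t(s)/3)$. This ball has mass less than $\{t(s)/3\}^{-2m}$. Such points therefore contribute at most $4^{2m}$ for each $s$. $\square$

## B. Proofs of the Main Results

Put $\omega=1/(64e)$. We use the following form of the Chernoff bound for $\chi^2_J$. Under a normal law on $\mathbb R^J$ with covariance $v\mathbf I$,

$$
\text{every ball of squared radius }\omega vJ\text{ has probability at most }(e\omega)^{J/2}=8^{-J}. \tag{B.1}
$$

### B.1. Proof of Theorem 1

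(a) The expansion follows Donald and Newey (1994). By (2.3), $\operatorname{tr}\boldsymbol\Pi=o(n)$, and $\|\mathbf M\mathbf g\|^2$ and $\|\mathbf M\mathbf h_l\|^2$ are $o(\sqrt n)$, uniformly under (A2). Write $\mathbf Z=\mathbf h+\mathbf V$ in matrix form. Since $E\,\mathbf V^T\boldsymbol\Pi\mathbf V=(\operatorname{tr}\boldsymbol\Pi)\boldsymbol\Sigma$, we get $\mathbf Z^T\mathbf M\mathbf Z/n\to\boldsymbol\Sigma$ in probability. Next,

$$
\mathbf Z^T\mathbf M(\mathbf g+\boldsymbol\epsilon)=\mathbf V^T\boldsymbol\epsilon+\mathbf h^T\mathbf M\mathbf g+\mathbf V^T\mathbf M\mathbf g+\mathbf h^T\mathbf M\boldsymbol\epsilon-\mathbf V^T\boldsymbol\Pi\boldsymbol\epsilon .
$$

The second term is $o(\sqrt n)$ by the Cauchy–Schwarz inequality. The last three have mean zero, with variances of order $\|\mathbf M\mathbf g\|^2$, $\sum_l\|\mathbf M\mathbf h_l\|^2$ and $\operatorname{tr}\boldsymbol\Pi$. All of these are $o(n)$. Hence
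$$\sqrt n(\widehat{\boldsymbol\beta}-\boldsymbol\beta)=\boldsymbol\Sigma^{-1}n^{-1/2}\sum_i\mathbf V_i\epsilon_i+o_P(1),$$
and the central limit theorem gives efficiency. Finally, $\|\mathbf M(\mathbf Y-\mathbf Z\widehat{\boldsymbol\beta})-\boldsymbol\epsilon\|^2=o_P(n)$, which gives consistency for $\sigma^2$.

(b) Suppose that $\widetilde{\boldsymbol\beta}$ is efficient. The submodel $g=0$, $\mathbf h=\mathbf 0$ is an i.i.d. normal regression with information $\boldsymbol\Sigma/\sigma^2$. A regular estimator that attains the information bound is asymptotically linear in the score (van der Vaart, 1998, Lemma 8.14). So under the law $P_0$ in this submodel with $\boldsymbol\beta=\mathbf 0$,

$$
\sqrt n\,(\boldsymbol\Sigma\widetilde{\boldsymbol\beta})_1=n^{-1/2}\sum_iZ_{i1}Y_i+o_P(1). \tag{B.2}
$$

Pass to a subsequence on which $N(n^{-1/2})/n$ is bounded away from zero. By (C1), Lemma A.6 applies with $\lambda=n^{-1/2}$ for large $n$, and $J/n$ is bounded away from zero. Put $v=\tau^2n^{-1/2}$, and let $\pi$ be $\mathcal N(0,v\mathbf I_H)$ conditioned on $\Theta$. By (B.1),

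$$
\pi\big(n^{-1/2}\|\theta\|^2\ge\omega\tau^2J/n\big)\ge1/2. \tag{B.3}
$$

Translating a symmetric convex set cannot increase its centered normal probability (Anderson, 1955). Completing the square therefore gives

$$
E_\pi\exp\langle t,\theta\rangle\le\exp(v\|t\|^2/2),\qquad t\in H. \tag{B.4}
$$

In particular, $E_\pi\|\theta\|^2\le vJ$.

Let $P_\theta$ be the law of the data when $\boldsymbol\beta=\mathbf 0$, $\mathbf g=\mathbf h_1=\theta$, and the other $h_l$ vanish. Put $Q=\int P_\theta\,d\pi(\theta)$ and $b=\sigma^{-2}+(\boldsymbol\Sigma^{-1})_{11}$. For independent $\theta,\theta'$ drawn from $\pi$,

$$
E_{P_0}\Big(\frac{dQ}{dP_0}\Big)^2=Ee^{b\langle\theta,\theta'\rangle}\le Ee^{b^2v\|\theta\|^2/2}\le(1-b^2v^2)^{-J/2}.
$$

The first inequality is (B.4). For the second, write $e^{b^2v\|\theta\|^2/2}=E_\xi e^{b\sqrt v\langle\xi,\theta\rangle}$ with $\xi$ standard normal on $H$, and use (B.4) again. Since $v^2J\le1$ and $v\to0$, the right side is bounded. So $Q$ is contiguous to $P_0$, and (B.2) holds under $Q$.

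Under $Q$ we have $Z_{i1}=\theta_i+V_{i1}$ and $Y_i=\theta_i+\epsilon_i$. The cross terms in (B.2) have variance $O(vJ/n)=o(1)$. Thus
$$\sqrt n\,(\boldsymbol\Sigma\widetilde{\boldsymbol\beta})_1=n^{-1/2}\sum_iV_{i1}\epsilon_i+n^{-1/2}\|\theta\|^2+o_P(1).$$
The first term is independent of $\theta$ and has a centered normal limit. By (B.3), $\liminf Q\{(\boldsymbol\Sigma\widetilde{\boldsymbol\beta})_1>0\}>1/2$. But efficiency along every sequence implies $P_\theta\{(\boldsymbol\Sigma\widetilde{\boldsymbol\beta})_1>0\}\to1/2$ uniformly over $\theta\in\Theta$. This is a contradiction. $\square$

### B.2. Proof of Theorem 2

The upper bound follows from (2.3) and the identity $E\|\boldsymbol\Pi\mathbf Y-\mathbf g\|^2=\|\mathbf M\mathbf g\|^2+\sigma^2\operatorname{tr}\boldsymbol\Pi$. Since $W$ contains all constants, $nR_n\ge\sigma^2$. This proves the lower bound when $N(\sigma^2)<C_0(k+1)$, provided that $c\le1/C_0$.

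Otherwise, apply Lemma A.6 with $\lambda=\sigma^2$. Draw $\theta$ from $\mathcal N(0,\tau^2\sigma^2\mathbf I_H)$, and let $\mathbf Y=\theta+\boldsymbol\epsilon$. The posterior is normal on $H$ with covariance $v\mathbf I_H$, where $v\ge\tau^2\sigma^2/2$. By (B.1), any estimator satisfies $\|\widetilde\theta-\theta\|^2\le\omega vJ$ with probability at most $8^{-J}$. Conditionally on $\theta\in\Theta$, this probability is at most $4^J8^{-J}\le1/2$. Hence
$$nR_n\ge\omega vJ/2\ge c\sigma^2N(\sigma^2).\qquad\square$$

### B.3. Proof of Theorem 3

Rescale so that $\sigma=L=1$.

*Upper bounds.* On each cell of the geodesic partition, compare $g$ with its Taylor polynomial at the knot. By (2.1) and Lemma A.7,

$$
\|\mathbf M\mathbf g\|^2+\operatorname{tr}\boldsymbol\Pi\le C\Phi_\rho(\nu). \tag{B.5}
$$

This proves the upper bound in (a).

For (b) we use a leave-one-out device in the style of Forster and Warmuth (2002). To predict at $x$, form the geodesic partition of $X_1,\dots,X_n,X_{n+1}=x$, and put $\widetilde g(x)=\sum_{j\le n}\Pi_{n+1,j}Y_j$. Let $X_{n+1}$ be a further independent draw from $\mu$, and let $\nu'$ be the counting measure of the $n+1$ sites. By exchangeability and $\|g\|_\infty\le1$,

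$$
(n+1)E\int(\widetilde g-g)^2d\mu=E\sum_{i=1}^{n+1}\Big\{\sum_{j\ne i}\Pi_{ij}Y_j-g(X_i)\Big\}^2\le E\big(2\|\mathbf M\mathbf g\|^2+3\operatorname{tr}\boldsymbol\Pi\big).
$$

By (B.5) and Lemma A.7, this is at most $CE\Psi(\nu')$. Moving the expectation inside the infimum gives $E\Psi(\nu')\le\Psi((n+1)\mu)\le2\Psi(n\mu)\le C\Phi_\rho(n\mu)$.

*Lower bounds.* Let $\nu$ be the counting measure in (a), and $n\mu$ in (b). The function $t=\min(r_\delta,1)$ is 1-Lipschitz for $\delta$. For $j\le0$, put $E_j=\{2^j\le t<2^{j+1}\}$, and tile the plane by squares $Q$ of side $2^j/16$. Let $Q^*$ be the concentric open square with twice the side. Let $\chi_Q$ be a standard cutoff that equals one on $Q$ and has compact support in $Q^*$. For each component $U$ of $Q^*\cap\Omega$ that meets $E_j\cap Q$, define
$$\psi_U=c_02^{jm}\chi_Q1_U .$$
This function is smooth on $\Omega$.

The set $U$ lies in $B_\delta(x,2^j/4)$ for some $x\in E_j$. Hence $\nu(U)<(2^j/4)^{-2m}$, and $3/4\le2^{-j}t\le9/4$ on $U$. If $c_0$ is small, then $|\psi_U|_m$, $\|\psi_U\|_\infty$ and $\int\psi_U^2d\nu$ are all at most one. Moreover,
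$$\sum_U\int\psi_U^2\,d\nu\ge c_0^2\sum_j2^{2jm}\nu(E_j)\ge c\,\Phi_\delta(\nu).$$

Divide the sets $U$ into eight classes by the parities of $j$ and of the two indices of $Q$. Sets in the same class are disjoint. So some finite disjoint family satisfies the last inequality with a smaller $c$. All sums $\sum\pm\psi_U$ over this family belong to the function class. Changing the sign of $\psi_U$ gives a Kullback–Leibler divergence of $2\int\psi_U^2d\nu\le2$. Assouad's argument (Tsybakov, 2009, Section 2.7) now bounds $n$ times the risk from below by $c\sum\int\psi_U^2d\nu\ge c\Phi_\delta(\nu)$. $\square$

### B.4. Proofs of the corollaries

*Corollary 1.* Apply Theorems 2 and 3(a) with noise variance $\lambda=n^{-1/2}$. They give
$$c\kappa^{-2m}\Phi_\rho/\lambda\le N(\lambda)\le C(\Phi_\rho/\lambda+k).$$
Put $b_n=(\lambda/L^2)^{1/(2m)}$. Then $r_\rho(X_i)\le b_n$ and $\Phi_\rho/\lambda=\sum_i\{r_\rho(X_i)/b_n\}^{2m}$. So $N(\lambda)=o(n)$ if and only if, for every $\varepsilon>0$, only $o(n)$ sites satisfy $r_\rho(X_i)>\varepsilon b_n$. This inequality says that $B_\rho(X_i,\varepsilon b_n)$ contains fewer than $\varepsilon^{-2m}$ sites. As $\varepsilon$ is arbitrary, the condition is equivalent to the stated one, and Theorem 1 applies. $\square$

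*Corollary 2.* Fix $r>0$. By averaging over translations, there is a family of horizontal lines with spacing $r$, missing the vertices, whose total length in $\Omega$ is at most $|\Omega|/r$. These chords and $\partial\Omega$ form a finite graph with at most $k+1$ components and length at most $|\Omega|/r+\ell$. Every point of $\Omega$ reaches the graph by a vertical move of length at most $r$.

Traverse each component by a closed walk that uses every edge twice, and mark points at spacing $r$. The marks, and paths in $\overline\Omega$, can be pushed into $\Omega$ with an arbitrarily small change of length. This gives a set $S\subset\Omega$ with
$$|S|\le2|\Omega|/r^2+2\ell/r+k+1,\qquad\sup_x\rho(x,S)\le3r .$$
By Theorem 3 and Lemma A.7, both risks are at most $C(\sigma^2|S|/n+L^2r^{2m})$. Taking $r$ to be the larger of $\{\sigma^2|\Omega|/(nL^2)\}^{1/(2m+2)}$ and $\{\sigma^2\ell/(nL^2)\}^{1/(2m+1)}$ proves (3.1).

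Under the stated growth conditions, (3.1) with $\sigma^2=n^{-1/2}$ gives $R_n=o(n^{-1/2})$. Theorem 2 then gives $N(n^{-1/2})=o(n)$, and Theorem 1(a) applies. $\square$
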